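\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title[The sharp threshold in traffic flow models]{The sharp threshold for shock formation in traffic flow models with finite Arrhenius look-ahead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the traffic flow model with Arrhenius look-ahead dynamics and a finite look-ahead distance. For the constant and linear potentials of unit strength, we prove that every nonzero $H^2$ initial density forms a shock in finite time. More generally, for any monotone look-ahead kernel of finite range and total mass $K_0$, nonzero global $C^1$ solutions with data in $L^p$ exist if and only if $p>1+2/K_0$.
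\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the nonlocal conservation law
\begin{equation}\label{traffic}
\left\{
\begin{array}{ll}
\partial_t u+\partial_x\big(u(1-u)e^{-K*u}\big)=0, & t>0,\ x\in\R,\\
u(0,x)=u_0(x), & x\in\R,
\end{array}\right.
\end{equation}
for a vehicle density $u$. All data and solutions take values in $[0,1]$. Sopasakis and Katsoulakis \cite{SK} derived the model with the constant potential, and Kurganov and Polizzi \cite{KP} proposed the linear one. With unit strength and look-ahead distance $\gamma>0$, these are
\begin{equation}\label{kernels}
K(r)=\frac1\gamma\mathbf 1_{[-\gamma,0]}(r)\qquad\text{and}\qquad
K(r)=\frac2\gamma\Big(1+\frac r\gamma\Big)\mathbf 1_{[-\gamma,0]}(r).
\end{equation}

The question is which smooth data lead to a shock, that is, to blow-up of $u_x$. Li and Li \cite{LiLi} found several blow-up scenarios. Lee and Liu \cite{LL} proved for both potentials that a shock forms once $\sup u_0'$ exceeds an explicit positive function of $\gamma$ and $\inf u_0'$. The best conditions known to us are due to Chen, Luo and Yin \cite{CLY}:
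\begin{equation}\label{cly}
\gamma\sup u_0'>\frac12+\frac e8\log\max\{1,-\gamma\inf u_0'\}
\qquad\text{and}\qquad \gamma\sup u_0'>1,
\end{equation}
for the constant and the linear potential, respectively. For the infinite-range kernel $K=\mathbf 1_{(-\infty,0)}$, Lee and Tan \cite{LT} found a sharp threshold with a nontrivial set of globally smooth solutions; see also \cite{HT}. They pointed out as an open question whether such subcritical data exist for the potentials \eqref{kernels}.

Our aim is to find the exact threshold for \eqref{kernels}, and to determine how fast a globally smooth solution can decay. We allow any kernel satisfying

\smallskip
\noindent$(H)$ \ $K$ is bounded, nonnegative and nondecreasing on $[-\gamma,0]$, vanishes elsewhere, and $K_0:=\int K>0$.
\smallskip

The results are the following.

\begin{theorem}[\textbf{Sharp threshold}]\label{thm1}
Let $K$ be either potential in \eqref{kernels}, and let $u_0\in H^2(\R)$, $0\le u_0\le1$. Then $u_x$ blows up in finite time if and only if $\sup u_0'>0$, that is, if and only if $u_0\not\equiv0$.
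\end{theorem}

\begin{theorem}[\textbf{Shock formation}]\label{thm2}
Assume $(H)$. If $0\le u_0\le 1$, $u_0\not\equiv0$ and
\begin{equation}\label{tail}
\int_{-y}^0u_0(x)\,dx=o\big(y^{2/(2+K_0)}\big)\qquad\text{as }y\to\infty,
\end{equation}
then \eqref{traffic} has no solution in $C^1([0,\infty)\times\R)$.
\end{theorem}

\begin{theorem}[\textbf{Global regularity}]\label{thm3}
Assume $(H)$ and let $0<\beta<K_0/(2+K_0)$. There is a smooth datum $0<u_0<1$ whose solution is smooth for all time, such that $|x|^\beta u_0(x)$ has a finite positive limit as $x\to-\infty$, $u_0$ decays exponentially as $x\to+\infty$, and $u_0'\in H^j$ for every $j$.
\end{theorem}

\begin{corollary}\label{cor}
Assume $(H)$ and let $1\le p<\infty$. A global $C^1$ solution with nonzero datum in $L^p(\R)$ exists if and only if $p>1+2/K_0$. One with nonzero datum in $H^2(\R)$ exists if and only if $K_0>2$.
\end{corollary}

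We add some remarks on these statements.

\smallskip\noindent
i) Theorem \ref{thm1} replaces the thresholds of \cite[Theorems 1.2 and 1.3]{LL}, and those in \eqref{cly}, by zero for every $\gamma$.

\smallskip\noindent
ii) In the class $L^1\cap H^s$ used in \cite{LT}, the answer to the question of Lee and Tan is negative for every kernel satisfying $(H)$. It becomes positive for heavier tails. For \eqref{kernels} the dividing exponent is $p=3$.

\smallskip\noindent
iii) The critical exponent depends on the strength $K_0$, but not on the shape or range of the kernel. It tends to $1$ as $K_0\to\infty$, which is consistent with the integrable subcritical data of \cite{LT}.

\smallskip\noindent
iv) By Theorem \ref{thm3}, the exponent in \eqref{tail} cannot be increased. We do not decide the borderline tail $u_0\sim|x|^{-K_0/(2+K_0)}$, nor do we classify all data with heavier tails.

\smallskip
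The exponent has a simple heuristic explanation. At low density and large scale, in the frame moving with unit speed, \eqref{traffic} resembles $v_t=(1+K_0)(v^2)_x$. A shock of this equation with states $v_-<v_+$ moves left with speed $(1+K_0)(v_-+v_+)$. The true characteristics move left with speed $(2+K_0)v$, so they can pass through the shock only if $v_+<(1+K_0)v_-$. A tail $|x|^{-\beta}$ produces the ratio $v_+/v_-=(1+\beta)/(1-\beta)$, which gives the condition on $\beta$. A similar distinction between weak and strong shocks is known for radiating gases \cite{KN}.

The proofs use the maximum principle for the linearized equation of a primitive $U$ of $u$. For Theorem \ref{thm2} we follow one characteristic for all time and bound from below the mass that overtakes it. This uses the quantity $U+tU_t$, in the spirit of B\'enilan and Crandall \cite{BC}, and an Ole\u{\i}nik-type inequality proved with a corrector, as in the perturbed test function method \cite{Ev}. Ole\u{\i}nik-type estimates for a different nonlocal traffic model appear in \cite{CC}. For Theorem \ref{thm3} we insert a traveling wave into a self-similar shock and propagate this structure with barriers.

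Section 2 collects the basic identities. Section 3 proves Theorems \ref{thm2} and \ref{thm1}, and Section 4 proves Theorem \ref{thm3} and Corollary \ref{cor}.

\section{Local wellposedness and the maximum principle}
Rescaling $t$ and $x$ by $\gamma$ preserves $K_0$, so we take $\gamma=1$. Put
\[
\lambda=K_0,\quad \Lambda=1+\lambda,\quad k(\zeta)=K(-\zeta)/\lambda,\quad
\bar w(x)=\int_0^1k(\zeta)w(x+\zeta)\,d\zeta .
\]
Thus $K*u=\lambda\bar u$. The measure $\mu=-dk$ on $(0,1]$ is nonnegative, has mass $\kappa=k(0+)$, and satisfies $\int\zeta\,d\mu=1$. For continuous $w$,
\begin{equation}\label{jump}
\bar w_x(x)=\int\big(w(x+\zeta)-w(x)\big)\,d\mu(\zeta).
\end{equation}

We use the standard local theory.

\begin{lemma}\label{local}
Let $0\le u_0\le1$ and $u_0'\in H^j$, $j\ge1$. Then \eqref{traffic} has a unique maximal solution with $u-u_0\in C([0,T^*);H^{j+1})$. It satisfies $0\le u\le1$, and if $T^*<\infty$ then $\|u_x(t)\|_{L^\infty}$ is unbounded as $t\to T^*$.
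\end{lemma}

See \cite[Theorem 1.1 and Section 2]{LL} and \cite{LiLi}. The energy argument in \cite{LL} is written for $j=1$ and $K\in W^{1,1}$. It uses the kernel only through the boundedness of $w\mapsto\bar w$ and $w\mapsto\bar w_x$ on $L^2$ and $L^\infty$, which holds by \eqref{jump}. Higher derivatives solve equations that are linear in the top order and are estimated in the same way.

From now on we replace $u(t,x)$ by $u(t,x+t)$. With $f=u(1-u)$ and $V=e^{-\lambda\bar u}$, the equation becomes
\[
u_t=G_x=au_x+m\bar u_x,\qquad G=u-fV,\quad a=1-V+2uV,\quad m=\lambda fV .
\]
We have
\begin{equation}\label{coef}
c(u+\bar u)\le a\le2u+\lambda\bar u,\qquad0\le m\le\lambda u,\qquad u^2\le G\le u(u+\lambda\bar u).
\end{equation}
The upper bounds are equalities up to $O((u+\bar u)^2)$ for $a$ and $m$, and up to $O((u+\bar u)^3)$ for $G$. Characteristics solve $X'=-a(t,X)$, and we write
\[
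\dot\Phi=\Phi_t-a\Phi_x,\qquad \cL\Phi=\dot\Phi-m\bar\Phi_x .
\]
Let $U$ be a function with $U_x=u$ and $U_t=G$. Direct computation gives
\begin{equation}\label{ident}
\cL u=\cL G=0,\qquad \cL x=-a-m,\qquad \dot U=-u^2V,\qquad \cL U=-u^2V-m\bar u .
\end{equation}
If $u\in C^2$ and $\partial$ is a constant linear combination of $\partial_t$ and $\partial_x$, then
\begin{equation}\label{second}
\cL(\partial^2U)=\cQ(\partial u),\qquad
\cQ(w)=V\big[2w^2+2\lambda(1-2u)w\bar w-\lambda^2f\bar w^2\big].
\end{equation}
By \eqref{jump}, $\cL F(\Phi)\ge F'(\Phi)\cL\Phi$ for concave $F$, with the reverse inequality for convex $F$.

\begin{lemma}[First zero]\label{contact}
Suppose $\Phi(t,x)=0$, and $\Phi\ge0$ on $\{t\}\times[x,x+1]$ and on the characteristic through $(t,x)$ at slightly earlier times. Then $\cL\Phi(t,x)\le0$.
\end{lemma}

\begin{proof}
We have $\dot\Phi\le0$, and $\bar\Phi_x\ge0$ by \eqref{jump}.
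\end{proof}

Only the left derivative in time is needed here. To show that a function stays positive, we shall check that $\cL\Phi>0$ at a first zero.

\section{Finite time shock formation}
\subsection{Estimates along a characteristic}
Suppose that $u$ is a global $C^1$ solution whose datum satisfies the hypotheses of Theorem \ref{thm2}. Condition \eqref{tail} is translation invariant, so we may assume $u_0(0)>0$. Normalize $U(0,0)=0$. Let $X(t)=-y(t)$ be the characteristic starting at $0$, and set
\[
Q(t)=-U(t,X(t))=\int_0^t(u^2V)(\tau,X(\tau))\,d\tau .
\]
Since $U_t\ge0$,
\begin{equation}\label{mass}
Q(t)\le\int_{-y(t)}^0u_0\,dx .
\end{equation}
Characteristics do not cross, so Lemma \ref{contact} applies in $\Omega=\{x\ge X(t)\}$, including on its lateral boundary. In this section the constants $c,C>0$ are independent of $t$ and $x$.

\begin{lemma}\label{BC}
We have $(1+t)G(t,X(t))\ge\epsilon_0+Q(t)$ for some $\epsilon_0>0$.
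\end{lemma}

\begin{proof}
The number $\epsilon_0=\inf_{x\ge0}(U+G)(0,x)$ is positive because $u_0(0)>0$. By \eqref{ident},
\[
\cL\big(U+(1+t)G\big)=u\big[1-e^{-\lambda\bar u}\big(1+\lambda\bar u(1-u)\big)\big]\ge0 .
\]
For $\epsilon>0$ let $\Phi=U+(1+t)G-\epsilon_0+\epsilon(1+x+3\Lambda t)$. In $\Omega$ this function is initially positive, tends to $+\infty$ with $x$, and satisfies $\cL\Phi>0$. So it stays positive. Take $x=X(t)$ and let $\epsilon\to0$.
\end{proof}

We next introduce the corrector. Let $A=8\lambda\kappa e^\lambda$. For functions on $(0,\infty)$ put
\[
\langle w\rangle=A\int_0^\infty e^{-Az}w(z)\,dz,\qquad \|w\|=\langle w^2\rangle^{1/2},\qquad Iw(z)=\int_0^zw .
\]
For bounded $w$, integration by parts gives $A\|Iw\|^2=2\langle w\,Iw\rangle$, and hence Hardy's inequality
\begin{equation}\label{hardy}
\|Iw\|\le(2/A)\|w\| .
\end{equation}
Define
\[
\chi(t,x)=\big\langle U(t,x+\cdot)-U(t,x)\big\rangle .
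\]
Then $\chi\in C^1$ and $0\le\chi\le1/A$. For fixed $(t,x)$, let the subscript $1$ denote evaluation at $(t,x+z)$, and put $g(z)=u_1-u$ and $r(z)=\bar u_1-\bar u$. Since $f_1-f=(1-2u)g-g^2$,
\begin{equation}\label{chi}
\dot\chi=\langle G_1-G-ag\rangle=\big\langle Vg^2+f_1(V-V_1)\big\rangle,\qquad \bar\chi_x=\langle r\rangle .
\end{equation}
We also note that $V-V_1\ge-\lambda r_-$, where $r_\pm=\max\{\pm r,0\}$.

\begin{lemma}\label{rough}
We have $y^2\le Ct(1+Q)$. Moreover, $y/\sqrt t\to\infty$ and $y/t\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{jump}, $\bar u_x\ge-\kappa u$, so $r_-\le\kappa Iu_1$. Use $f_1\le u_1$, $g^2\ge\frac12u_1^2-u^2$ and \eqref{hardy} in \eqref{chi}:
\[
\dot\chi\ge\Big(\frac12e^{-\lambda}-\frac{2\lambda\kappa}A\Big)\|u_1\|^2-u^2\ge c\bar u^2-u^2 .
\]
Integrating along $X$, where $y'=a\le 2u+\lambda\bar u$, we obtain
\[
\int_0^t(y')^2\,d\tau\le C(1+Q(t)).
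\]
The first claim follows by Cauchy--Schwarz. By \eqref{coef} and Lemma \ref{BC},
\[
(y')^2\ge cG\ge c\,\frac{\epsilon_0+Q}{1+t}.
\]
The last two displays force $Q\to\infty$, and then the last one gives $y/\sqrt t\to\infty$. Finally, $1+Q=o(y)$ by \eqref{mass} and \eqref{tail}, so the first claim gives $y=o(t)$.
\end{proof}

\subsection{A one-sided estimate}
The corrector is coercive at points where $u$ is small and nearly minimal among its values to the right.

\begin{lemma}\label{coercive}
There is $u_*>0$ with the following property. If, at some point, $u\le u_*$ and $g(z)\ge-\eta(1+z)$ for all $z\ge0$, where $\eta\geq0$, then at that point
\[
\cL\chi\ge c(\bar u-u)^2-C\eta^2 .
\]
\end{lemma}

\begin{proof}
Since $V-V_1=\lambda Vr+O(r^2)$, \eqref{chi} gives
\[
\cL\chi\ge\big\langle Vg^2+(f_1-f)(V-V_1)\big\rangle-Cu\|r\|^2 .
\]
Now $f_1-f=g_+(1-g_+)+O(g_-+u|g|)$, so
\[
(f_1-f)(V-V_1)\ge-\lambda g_+r_--C(g_-+u|g|)|r| .
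\]
We have $r(0)=0$ and $r'(z)=\int g(z+\zeta)\,d\mu(\zeta)-\kappa g(z)$. Hence $r_-\le\kappa Ig_++C\eta(1+z)^2$. Also $\|r\|\le C\|g\|$, by \eqref{hardy} and the bound $\|g(\cdot+\zeta)\|\le e^{A/2}\|g\|$. Using \eqref{hardy} once more, and $\|g_-\|\le C\eta$, we find
\[
\cL\chi\ge\big(\tfrac34e^{-\lambda}-Cu\big)\|g\|^2-C\eta\|g\| .
\]
Since $|\bar u-u|=|\int_0^1kg|\le C\|g\|$, the lemma follows.
\end{proof}

\begin{lemma}\label{oleinik}
For all large $t$ and all $x\ge X(t)$,
\[
x+2\Lambda t\,u(t,x)\ge-C\sqrt t .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{rough} there is $t_0\ge1$ such that $y(t)\le2\Lambda u_*t$ for $t\ge t_0$. Set
\[
\Phi=x+2\Lambda tu+\sqrt t\,(\chi+B).
\]
For large $B$ this is positive in $\Omega$ at $t=t_0$, and it tends to $+\infty$ with $x$. Suppose $(t,x)\in\Omega$ is a first zero after $t_0$. Then $2\Lambda tu\le-x\le y$, so $u\le u_*$. The inequality $\Phi(t,x+z)\ge\Phi(t,x)$ gives $2\Lambda t\,g(z)\ge-z-\sqrt t/A$. Thus Lemma \ref{coercive} applies with $\eta=C/\sqrt t$, where $C$ does not depend on $B$. By \eqref{coef} and \eqref{ident},
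\begin{align*}
\cL\Phi&=2\Lambda u-a-m+\sqrt t\,\cL\chi+\frac{\chi+B}{2\sqrt t}\\
&\ge-\lambda(\bar u-u)+c\sqrt t\,(\bar u-u)^2+\frac{B-C}{2\sqrt t}.
\end{align*}
This is positive for large $B$, contradicting Lemma \ref{contact}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Let $u$ be as above. By Lemmas \ref{oleinik} and \ref{rough}, for large $t$ both $u$ and $\bar u$ at $(t,X(t))$ are at least
\[
\ell=\frac{y-C\sqrt t}{2\Lambda t}\in\Big(0,\frac12\Big).
\]
Therefore $y'=a\ge1-(1-2\ell)e^{-\lambda\ell}\ge(2+\lambda)\ell-C\ell^2$. Put
\[
\vartheta=\frac{2+\lambda}{2+2\lambda}\in\Big(\frac12,1\Big),\qquad Y=t^{-\vartheta}y .
\]
Then
\[
Y'\ge-Ct^{-\frac12-\vartheta}-CY^2t^{\vartheta-2}.
\]
Fix a large $t_1$. On any interval in $[t_1,\infty)$ on which $Y\le Y(t_1)$, the function $Y$ decreases by at most
\[
Ct_1^{\frac12-\vartheta}+CY(t_1)^2t_1^{\vartheta-1}
=CY(t_1)\Big(\frac{\sqrt{t_1}}{y(t_1)}+\frac{y(t_1)}{t_1}\Big)\le\frac12Y(t_1),
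\]
by Lemma \ref{rough}. Hence $y\ge ct^\vartheta$ for $t\ge t_1$. Now \eqref{mass} and Lemma \ref{rough} give
\[
1+\int_{-y}^0u_0\,dx\ge c\,\frac{y^2}t\ge c\,y^{2-1/\vartheta}=c\,y^{2/(2+\lambda)} .
\]
Since $y\to\infty$, this contradicts \eqref{tail}.\qed

\subsection{Proof of Theorem \ref{thm1}}\label{holder}
Let $p_*=1+2/K_0$. A bounded function in $L^p$ with $p\le p_*$ belongs to $L^{p_*}$. H\"older's inequality on $(-y,-y_0)$, with $y_0$ large, shows that its integral over $(-y,0)$ is $o(y^{1-1/p_*})$. This is \eqref{tail}.

For the potentials \eqref{kernels} we have $p_*=3$, so Theorem \ref{thm2} applies to every nonzero $u_0\in H^2$. By Lemma \ref{local}, $T^*<\infty$ and $u_x$ blows up. The zero datum gives the zero solution, and it is the only $H^2$ function with $\sup u_0'\le0$.\qed

\section{Global smooth solutions}
Fix $0<\beta<\lambda/(2+\lambda)$. Since the equation is autonomous, we may prescribe the datum at a large time $T$. In this section $c$ and $C$ depend only on $k$, $\lambda$ and $\beta$. We use three further parameters, chosen in this order: $\delta$ is small, $\eta$ is small depending on $\delta$, and $T$ is large depending on both.

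\subsection{The self-similar wave and the shock profile}
Put $\theta=1/(1+\beta)\in(\frac12,1)$ and
\begin{gather*}
L=t^\theta,\qquad \rho=t^{\theta-1},\qquad S=-2\Lambda(1+\beta)L,\qquad z=x-S(t),\\
v_\pm=(1\pm\beta)\rho,\qquad s=-S'=2\Lambda\rho,\qquad q=\Lambda(1-\beta^2)\rho^2 .
\end{gather*}
Note that $\rho\to0$, $L\to\infty$, $1/t=\rho/L$ and $(\rho L)'=(2\theta-1)\rho^2$.

Let $b=(1-\beta)(4\Lambda\beta)^\beta$, and let $\xi(t,x)$ be the largest positive root of
\[
-x=\xi+2\Lambda t\,b\,\xi^{-\beta}.
\]
At $x=S$ we have $\xi=4\Lambda\beta L$, and the $\xi$-derivative of the right side is $(1+\beta)/2$. So $\xi$ is smooth for $z\le cL$. Define
\[
v^l=b\xi^{-\beta},\quad W^l=-\frac{b\,\xi^{1-\beta}}{1-\beta}-\Lambda t(v^l)^2,\qquad
v^r=\frac{\max\{-x,0\}}{2\Lambda t},\quad W^r=-\Lambda t(v^r)^2 .
\]
Let $(v,W)$ equal $(v^l,W^l)$ for $z<0$ and $(v^r,W^r)$ for $z\ge0$. Then $W$ is continuous, and $v$ jumps from $v_-$ up to $v_+$ at $z=0$. Elsewhere
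\[
W_x=v,\qquad W_t=\Lambda v^2,\qquad 0\le v\le v_+,\qquad |v_x|\le C/t .
\]
We shall compare $U$ with $W$ and with the affine function
\[
P=W(t,S)+\rho z=-\Lambda(1+\beta)^2\rho L+\rho z,\qquad P_t=s\rho-q+\rho'z .
\]

Choose $\beta_1\in(\beta,\frac\lambda{2+\lambda})$ with $\lambda\beta_1^2<\Lambda\beta^2$. Then fix $\eta_0\in(0,\frac1{10})$ so small that $6\eta_0\le\Lambda\beta^2-\lambda\beta_1^2$, that
\begin{equation}\label{zone}
|v-\rho|\le\tfrac12(\beta+\beta_1)\rho,\qquad W-P\ge\tfrac12\beta\rho|z|\qquad\text{for }|z|\le2\eta_0L,
\end{equation}
and that for $z\le\eta_0L$ we have $\xi\ge cL$, $|\xi_x|\le2$ and
\begin{equation}\label{D}
\frac1D:=\frac1{v^l_x}-\eta_0L\xi^\beta=\frac{\xi^{1+\beta}}{\beta b}-2\Lambda t-\eta_0L\xi^\beta\ge c\,\xi^{1+\beta}.
\end{equation}
In particular $0<v_x^l<D\le C_0/(4t)$ for some constant $C_0$, which we now fix.

For any solution, at a point where $|z|\le\eta_0L$ and $|u-\rho|,|\bar u-\rho|\le\beta_1\rho$, \eqref{ident} gives
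\begin{equation}\label{key}
\begin{split}
\cL(U-P)&=-(u-\rho)^2-\lambda(u-\rho)(\bar u-\rho)-\Lambda\beta^2\rho^2-\rho'z+O(\rho^3)\\
&\le-4\eta_0\rho^2 .
\end{split}
\end{equation}

The jump of $v$ will be filled with the following profile. We construct it from right to left, as is done for other nonlocal traffic models in \cite{RS}.

\begin{lemma}\label{profile}
There is a smooth nondecreasing function $\Theta$ with $\Theta(0)=1$, $\Theta(\pm\infty)=1\pm\beta$ and
\begin{equation}\label{tw}
\Theta^2+\lambda\Theta\bar\Theta-2\Lambda\Theta+\Lambda(1-\beta^2)=0 .
\end{equation}
For some $\nu_0>0$, each derivative of $\Theta$ is $O(e^{-\nu_0|z|})$.
\end{lemma}

\begin{proof}
The equation reads $\bar\Theta=F(\Theta)$, where
\[
F(w)=w+\frac{\Lambda\big(\beta^2-(w-1)^2\big)}{\lambda w}.
\]
On $[1-\beta,1+\beta]$ we have $\lambda F'\ge(\lambda-(2+\lambda)\beta)/(1+\beta)>0$. So $F$ is an increasing diffeomorphism of this interval, and $F(w)>w$ in its interior.

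Take $\sigma$ slightly less than $1+\beta$. Starting from the constant $\sigma$, iterate the map that replaces $\Theta$ by $F^{-1}(\bar\Theta)$ on $(-\infty,0)$ and keeps the value $\sigma$ on $[0,\infty)$. The iterates are nondecreasing functions, and they decrease to a limit $\Theta_\sigma$. On $(-\infty,0)$ this limit is a continuous solution, running from $1-\beta$ to $F^{-1}(\sigma)>1$. Translate it so that $\Theta_\sigma(0)=1$. On all of $\R$,
\[
|\Theta_\sigma-F^{-1}(\bar\Theta_\sigma)|\le\sigma-F^{-1}(\sigma).
\]
As $\sigma\to1+\beta$, Helly's theorem gives a nondecreasing solution on $\R$ with $\Theta(0)=1$. Its limits are fixed points of $F$, and it is smooth by \eqref{jump}.

The function $J=\bar\Theta-\Theta$ is comparable to $|\Theta-\Theta(\pm\infty)|$ for $\pm z\ge0$. Let $k_1(\zeta)=\int_\zeta^1k\le k(\zeta)$. Then $J$ is the derivative of $\int_0^1k_1(\zeta)\Theta(z+\zeta)\,d\zeta$. Hence
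\begin{align*}
\int_z^\infty J&\le1+\beta-\Theta(z)\le CJ(z)\qquad(z\ge0),\\
\int_{-\infty}^zJ&\le\bar\Theta(z)-1+\beta\le CJ(z)\qquad(z\le0).
\end{align*}
Both integrals therefore decay exponentially. By monotonicity so does $\Theta-\Theta(\pm\infty)$. Differentiating $\bar\Theta=F(\Theta)$ and using \eqref{jump} gives the same for the derivatives.
\end{proof}

\subsection{The initial datum}
Set
\[
\nu=\min\Big\{\nu_0,\frac12,\frac{\eta_0}{4\lambda\kappa}\Big\},\qquad
\varepsilon=\frac{\nu\beta\eta_0}{100\Lambda},\qquad
\omega=e^{-\varepsilon(z+6\Lambda L)} .
\]
Then $\omega\ge e^{-\nu_0z/2}$ for $z\ge\eta_0L/2$.

At $t=T$, the pointwise derivative $v_x$ has integral $-2\beta\rho$. Choose a smooth function $g$ with the same integral and with $|g|\le C/T$, such that
\[
g=v_x\ \text{ on }(-\infty,S-1]\cup(S,0),\qquad g\le-2\omega\ \text{ on }[S,\infty),\qquad g=-2\omega\ \text{ on }[1,\infty).
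\]
The integral can be adjusted within $(S-1,S)$. Define
\begin{equation}\label{data}
u(T,x)=\int_{-\infty}^x\big(\rho\,\Theta'(x'-S)+g(x')\big)\,dx' .
\end{equation}
At $t=T$ we then have
\begin{equation}\label{data2}
u=\rho\,\Theta(z)+(v-v_\pm)+O(1/T)\quad\text{for }\pm z>0,\qquad \|u-v\|_{L^1}\le C\rho .
\end{equation}
The datum increases from $0$ for $z\le-1$, decreases to $0$ for $z\ge\eta_0L/2$, and is positive in between by \eqref{data2}. It thus has the bounds, regularity and asymptotics stated in Theorem \ref{thm3}.

Let $u$ be its solution on $[T,T^*)$, and normalize $U$ so that $|U-W|\le C\rho$ at $t=T$. By Lemma \ref{local}, $u$ and its derivatives tend to $0$ as $|x|\to\infty$, locally uniformly in time. Put
\[
\phi=G-su+q,\qquad\text{so that}\qquad \phi_x=u_t-su_x=(a-s)u_x+m\bar u_x .
\]
From \eqref{tw}, its derivative, \eqref{data} and \eqref{data2},
\begin{equation}\label{data3}
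|\phi|\le C\rho^2\Big(\rho+\frac{1+|z|}L\Big),\qquad|\phi_x|\le C\rho^2\Big(\rho+\frac1L\Big)\qquad\text{at }t=T .
\end{equation}

\subsection{A priori estimates}
Throughout this subsection we assume that, on some interval $[T,T_1]\subset[T,T^*)$,
\begin{equation}\label{boot}
|\phi_x|\le\delta\rho^2\ \text{ on }\R,\qquad u_x\le C_0/t\ \text{ for }|z|\ge\eta L/2 .
\end{equation}
We shall improve both bounds by a factor $\frac12$.

\begin{lemma}\label{close}
On $[T,T_1]$,
\begin{align}
&|U-W|\le\eta^2\rho L&&\text{on }\R,\label{c1}\\
&|u-v|\le C\eta\rho&&\text{for }|z|\ge\eta L,\label{c2}\\
&|u-\rho|\le(\beta+C\eta)\rho,\quad|\phi|\le C\eta\rho^2&&\text{for }|z|\le3\eta L.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Let $W_\ell$ and $v_\ell$ be the mollifications of $W$ and $v$ in $x$ at the fixed scale $\ell=\eta^{-3}$. Then $|W_\ell-W|\le C\ell\rho$ and $|\partial_xv_\ell|\le C\rho/\ell$, and $\partial_tW_\ell\ge\Lambda v_\ell^2$ by Jensen's inequality. The inequalities
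\[
W-\eta^2\rho L<U<W_\ell+\tfrac12\eta^2\rho L
\]
hold at $t=T$ and near spatial infinity. At a first contact with the upper bound, $u=v_\ell$, and $\bar u\le\bar v_\ell$ by \eqref{jump}. Hence
\[
U_t=G\le\Lambda v_\ell^2+C\eta^3\rho^2<\partial_t\big(W_\ell+\tfrac12\eta^2\rho L\big),
\]
which is impossible. A first contact with the lower bound cannot occur at $z=0$, where $W$ has a convex corner. Elsewhere it gives $u=v$ and $\bar u\ge\bar v\ge v-C/t$. Since $G$ is nondecreasing in $\bar u$,
\[
U_t\ge\Lambda v^2-C\rho^2(\rho+1/L)>\partial_t(W-\eta^2\rho L),
\]
which is also impossible. This proves \eqref{c1}.

If $|z|\ge\eta L$, then $(u-v)_x\le C/t$ within distance $\eta L/2$ of $x$, by \eqref{boot}. By \eqref{c1}, the averages of $u-v$ over $[x-\eta L/2,x]$ and $[x,x+\eta L/2]$ are $O(\eta\rho)$. This gives \eqref{c2}.

For \eqref{c3}, let $B=C_1\eta\rho^2-C_2(U-P)/t$, and consider in $|z|\le3\eta L$ the four functions
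\[
B\pm\phi,\qquad B+\beta\rho^2\pm\rho(u-\rho).
\]
In this region $|U-P|/t\le C\eta\rho^2$. The bounds \eqref{c3} hold at $t=T$ by \eqref{data2} and \eqref{data3}. They hold for $2\eta L\le|z|\le3\eta L$ by \eqref{c2}, since $\Lambda v_\pm^2-sv_\pm+q=0$. So, given $C_2$, all four functions are positive on these sets if $C_1$ is large.

At a first zero of any of them, \eqref{key} applies and gives
\[
\cL B\ge\big(4\eta_0C_2-C(C_1+C_2)\eta\big)\rho^2/t .
\]
By \eqref{ident}, $\cL$ applied to the remaining terms is $O(\rho^2/t)$. Choosing $C_2$ large, then $C_1$ large, and then $\eta$ small contradicts Lemma \ref{contact}.
\end{proof}

In particular $u\le(1+\beta_1)\rho$ everywhere. Since $\beta_1<\lambda/(2+\lambda)$, it follows that
\begin{equation}\label{nonsonic}
c\rho\le s-a\le C\rho,\qquad |u_x|\le C(|\bar u_x|+\delta\rho)\le C\rho,\qquad |\bar\phi_x|\le C\eta\rho^2\qquad\text{on }\R .
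\end{equation}
The second bound comes from the first and \eqref{boot}. The third comes from \eqref{jump}, using \eqref{c3} for $|z|\le2\eta L$ and \eqref{c2} otherwise.

We next show that the transition from $v_-$ to $v_+$ has bounded width. Let $E(t)$ be the convex hull of the set
\[
\{x:\ |z|\le\eta L,\ |u-\rho|\le(\beta-\delta)\rho\},
\]
which is nonempty by \eqref{c2}. Let $\Omega^l$ and $\Omega^r$ be the parts of $[T,T_1]\times\R$ strictly to the left and to the right of $E(t)$. They are relatively open, by continuity of $u$. By Lemma \ref{close},
\begin{equation}\label{sides}
|u-v^l|\le2\delta\rho\ \text{ in }\Omega^l,\qquad|u-v^r|\le2\delta\rho\ \text{ in }\Omega^r .
\end{equation}
Together with \eqref{nonsonic}, this gives
\begin{equation}\label{small}
|u_x|+|\bar u_x|\le C\delta\rho\qquad\text{if }\operatorname{dist}(x,E(t))>1 .
\end{equation}

\begin{lemma}\label{layer}
The length of $E(t)$ is at most a number $R=R(\delta)$ independent of $\eta$, $T$ and $t$.
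\end{lemma}

\begin{proof}
We work in $|z|\le2\eta L$. Let $w=u/\rho-1$ and $\tilde w(x)=\int_0^1k_1(\zeta)w(x+\zeta)\,d\zeta\big/\int_0^1k_1$. Then $|w|,|\tilde w|\le\beta+C\eta$ and $|w_x|\le C$, and $\tilde w_x$ is a positive constant times $\bar w-w$. The bound on $\phi$ in \eqref{c3} says that
\[
\lambda(1+w)(\bar w-w)=\Lambda(\beta^2-w^2)+O(\eta).
\]
Hence $\tilde w_x\ge c(\beta-|w|)_+-C\eta$. Since $w$ is Lipschitz, for $0<\sigma<\beta$ and $\eta\ll\sigma^2$ we obtain
\begin{equation}\label{step}
\min_{[x,x+1]}|w|\le\beta-\sigma\quad\Longrightarrow\quad\tilde w(x+2)\ge\tilde w(x)+2c_*\sigma^2,
\end{equation}
with a small constant $c_*>0$. By the mean value theorem, the hypothesis holds whenever $|\tilde w(x)|\le\beta-\sigma$.

Let $E(t)=[x_1,x_2]$ and $\sigma=c_*\delta^2$. By \eqref{step} at level $\delta$, $\tilde w(x_1+2)\ge-\beta+\sigma$. From then on, the sequence $\tilde w(x_1+2n)$ gains at least $2c_*\sigma^2$ at each step that starts at or below $\beta-\sigma$, and it never loses more than $C\eta$ in a step. So $\tilde w(x)\ge\beta-\sigma-C\eta$ for $x\ge x_1+R$, where $R=C\sigma^{-2}$. If $x_2\ge x_1+R$, then \eqref{step} at level $\delta$ gives $\tilde w(x_2+2)\ge\beta+\sigma-C\eta$, a contradiction.
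\end{proof}

We now build a supersolution concentrated near $E(t)$. Let $n(t)$ be the minimum of $U-P$ over $|z|\le\eta L$. By \eqref{c2} every minimizer is interior. There $u=\rho$, so the minimizer lies in $E(t)$ and $(U-P)_t=\phi-\rho'z=O(\eta\rho^2)$. Hence $n$ has one-sided derivatives of size $O(\eta\rho^2)$. For $|z|\le2\eta_0L$ set
\[
Z=(U-P-n)/\rho .
\]
By \eqref{zone} and Lemmas \ref{close} and \ref{layer},
\begin{equation}\label{Z}
Z\ge0,\qquad|Z_x|\le1,\qquad Z\le R\ \text{ on }E(t),\qquad Z\ge\beta|z|/4\ \text{ for }|z|\ge\eta L/2 .
\end{equation}
For $|z|\le\eta_0L$ we have $Z/t\le2\eta_0\rho$, so \eqref{key} gives $\cL Z\le-\eta_0\rho$. By \eqref{jump}, Taylor's formula and the choice of $\nu$,
\[
\cL e^{-\nu Z}\ge(\nu\eta_0\rho-m\kappa\nu^2)e^{-\nu Z}\ge c_1\rho\,e^{-\nu Z},\qquad c_1=\nu\eta_0/2 .
\]
Let $h=\psi(z/L)e^{-\nu Z}$, where $0\le\psi\le1$ is smooth, equals $1$ on $[-\eta_0/2,\eta_0/2]$, and is supported in $[-\eta_0,\eta_0]$. By \eqref{Z}, the cutoff causes only exponentially small errors. With $\cR=e^{-10\Lambda\varepsilon L}\,\mathbf 1_{\{|z|\le2\eta_0L\}}$, we have on $\R$
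\begin{equation}\label{h}
0\le h\le1,\qquad\cL h\ge c_1\rho h-\rho\cR,\qquad\bar h\le2h+\cR .
\end{equation}

\begin{lemma}\label{slope}
There is $N=N(\delta)$ such that $Nh\ge1+|u_x|/\rho$ within distance $3$ of $E(t)$, and
\begin{equation}\label{ux}
u_x\le N\rho h+D\ \text{ in }\Omega^l,\qquad u_x\le N\rho h-\omega\ \text{ in }\Omega^r .
\end{equation}
In particular, $u_x\le C_0/(2t)$ for $|z|\ge\eta L/2$.
\end{lemma}

\begin{proof}
Take $N=Ce^{\nu R}$ with $C$ large. The first assertion follows from \eqref{Z} and \eqref{nonsonic}. It makes \eqref{ux} strict within distance $3$ of $E(t)$.

At $t=T$ we have $S\in E(T)$, so $Z\le|z|+R$, and $\Theta'(z)\le Nh$ for $|z|\le\eta_0L/2$. Farther to the right, $\rho\Theta'\le\omega$. Farther to the left, $\rho\Theta'\le cL\xi^{-2-\beta}\le D-v_x^l$. By \eqref{data}, \eqref{ux} holds initially.

Write $d=u_x$ and $H=N\rho h$. By \eqref{h},
\[
\cL H\ge\tfrac12c_1\rho H-N\rho^2\cR .
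\]
We examine a first contact in \eqref{ux} at distance more than $3$ from $E(t)$, where \eqref{small} is available.

\emph{Contact in $\Omega^r$.} Here $d=H-\omega$. Dropping the nonpositive last term in \eqref{second}, we get
\[
\cL d\le C\delta\rho|d|\le C\delta\rho(H+\omega).
\]
Since $a+m\le2s$, we have $\cL(z+6\Lambda L)=s+6\Lambda\theta\rho-a-m\ge\rho$. By convexity, $\cL\omega\le-\varepsilon\rho\omega$. Also $\cR\le e^{-\varepsilon L}\omega$. Hence $\cL(H-\omega-d)>0$ for small $\delta$, contradicting Lemma \ref{contact}.

\emph{Contact in $\Omega^l$.} Since $(\partial_t-2\Lambda v^l\partial_x)\xi=0$, \eqref{D} gives
\[
(\partial_t-2\Lambda v^l\partial_x)D=(2\Lambda+\eta_0\theta\rho\xi^\beta)D^2,\qquad|D_x|+\xi|D_{xx}|\le C\xi^\beta D^2 .
\]
By \eqref{sides}, $a+m=2\Lambda v^l+O(\delta\rho)$. As $\rho\xi^\beta\ge c$, it follows for small $\delta$ that
\[
\cL D\ge(2\Lambda+c)D^2 .
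\]
Note that $N\cR\le D^2/L$, because $D\ge c/t$ where $\cR\ne0$. At the contact, $d=H+D>0$ and, by \eqref{h},
\[
\bar d\le\bar H+\bar D\le2H+(1+C/L)D .
\]
By \eqref{small} we also have $D\le d\le C\delta\rho$ and $\bar d\le C\delta\rho$. Therefore \eqref{second} gives
\[
\cL d\le2d^2+2\lambda d\,(\bar d)_+\le(2\Lambda+C/L)D^2+C\delta\rho H .
\]
So $\cL(H+D-d)>0$, again a contradiction.

To ensure that a first contact occurs at a finite point and after time $T$, add $\epsilon e^{C't}$ to both barriers, and recall that $d\to0$ at infinity. This changes the bounds for $\cL d$ by $O(\epsilon e^{C't})$, which the time derivative of the added term absorbs when $C'$ is large. Letting $\epsilon\to0$ proves \eqref{ux}.

Finally, if $|z|\ge\eta L/2$, then $x\notin E(t)$ and $h\le e^{-c\eta L}$ by \eqref{Z}. The last assertion follows from $D\le C_0/(4t)$.
\end{proof}

\begin{lemma}\label{improve}
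We have $|\phi_x|\le\frac12\delta\rho^2$ on $[T,T_1]\times\R$.
\end{lemma}

\begin{proof}
Consider the second derivative of $U$ in the direction of the shock,
\[
\Xi=U_{tt}-2sU_{tx}+s^2U_{xx}=(a-s)\phi_x+m\bar\phi_x .
\]
By \eqref{second}, $\cL\Xi=\cQ(\phi_x)-2s'\phi_x$. Since $|s'|\le C\rho^2/L$, \eqref{nonsonic} gives
\begin{equation}\label{Xi}
c\rho^{-2}\Xi^2-C\eta^2\rho^4\le\cL\Xi\le C\rho^{-2}\Xi^2+C\eta^2\rho^4 .
\end{equation}
We claim that
\begin{equation}\label{Xib}
-\delta^2\rho^3<\Xi<\Psi:=\delta^2\rho^3\sqrt{h+\eta}.
\end{equation}
This holds at $t=T$ by \eqref{data3}, and it holds near spatial infinity. At a first contact with the lower bound, \eqref{Xi} gives
\[
\cL(\Xi+\delta^2\rho^3)\ge(c\delta^4-C\eta^2-C/L)\rho^4>0,
\]
which is impossible.

For the upper bound we first show that
\begin{equation}\label{tails}
|\bar u_x|\le C(Nh+\eta)\rho .
\end{equation}
This is clear within distance $3$ of $E(t)$, and it follows from \eqref{c2} for $|z|\ge2\eta L$. For $x\notin E(t)$ with $|z|\le3\eta L$, \eqref{sides} shows that $Z$ grows away from $E(t)$ with slope at least $\beta/2$. So the integral of $h$ from $x$ outward to $z=\pm3\eta L$ is at most $Ch(t,x)$. Integrating \eqref{ux} over that interval and using \eqref{c2} at its end, we get
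\[
u\ge v_+-C(Nh+\eta)\rho\ \text{ on the right},\qquad u\le v_-+C(Nh+\eta)\rho\ \text{ on the left}.
\]
With \eqref{c3} and \eqref{jump}, this proves \eqref{tails}.

Now $\Xi=(s-a)^2u_x-(s-a)m\bar u_x+m\bar\phi_x$. Lemma \ref{slope}, \eqref{tails} and \eqref{nonsonic} give
\[
\Xi\le C(Nh+\eta)\rho^3 .
\]
Where $h\le\eta$, this is less than $\Psi$, because $N$ is independent of $\eta$. So $h>\eta$ at a first contact $\Xi=\Psi$. There, \eqref{h} and the concavity of the square root give $\cL\Psi\ge\frac15c_1\rho\Psi$, while \eqref{Xi} gives $\cL\Xi\le C\delta^2\rho\Psi$. For small $\delta$ this contradicts Lemma \ref{contact}, and \eqref{Xib} follows.

By \eqref{Xib} and \eqref{nonsonic}, $|\phi_x|\le C(\delta^2+\eta)\rho^2\le\frac12\delta\rho^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
By \eqref{data} and \eqref{data3}, the bounds \eqref{boot} hold at $t=T$ with an extra factor $\frac12$. By Lemmas \ref{slope} and \ref{improve}, whenever they hold on $[T,T_1]$, they hold there with that factor. By continuity they hold on all of $[T,T^*)$. Then $|u_x|\le C\rho$ by \eqref{nonsonic}, and Lemma \ref{local} gives $T^*=\infty$. Thus \eqref{data} is the required datum.\qed

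\subsection{Proof of Corollary \ref{cor}}
If $p\le1+2/K_0$, every datum in $L^p$ satisfies \eqref{tail}, as shown in Section \ref{holder}, and Theorem \ref{thm2} applies. If $p>1+2/K_0$, apply Theorem \ref{thm3} with $1/p<\beta<K_0/(2+K_0)$. The resulting datum lies in $L^p$ and has $u_0'\in H^1$, so the case $p=2$ gives the statement about $H^2$.\qed

\end{document}
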